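\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A single-scale proof of tight bounds on the spread\\ of information among mobile agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents are placed on the $d$-dimensional torus of side length $n$ according to a Poisson point
process, move as independent random walks, and pass on a piece of information when they meet.
Gracar and Stauffer proved that, for $d\ge2$ and uniformly elliptic conductances, the time needed to
inform all agents is of order $n$ with probability $1-n^{-\omega(1)}$. Their proof rests on a
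multi-scale analysis. We give a short proof which compares cells of constant size directly with
independent site percolation. It holds for every choice of elliptic conductances and gives a
stretched exponential error probability.
\end{abstract}

\section{Introduction}

We study how fast information spreads among agents, called \emph{particles}, that move on the torus
$\T^d=(\Z/n\Z)^d$. The particles start from a Poisson point process of constant density and perform
independent random walks in continuous time. One particle, the \emph{source}, starts at the origin
with a piece of information. A particle becomes informed as soon as it shares a vertex with an
informed particle, and the \emph{flooding time} is the first time at which no uninformed particle is
left.

The difficulty is that the system forgets its past slowly. A region with few particles stays that way
for a long time. Hence, if space-time is divided into cells, events in distant cells are too strongly
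correlated for a direct comparison with independent percolation.

With cells of poly-logarithmic size the problem disappears, because a union bound shows that all of
them are well populated. This gives tight bounds when the transmission radius or the jump range is
large~\cite{CMPS,CPS}. In the present model it determines the flooding time up to poly-logarithmic
factors~\cite{Lam}. To remove these factors one has to work with cells of constant size, a positive
fraction of which are empty.

Kesten and Sidoravicius~\cite{KS} handled such cells by a multi-scale analysis, and showed that
information travels with positive speed on $\Z^d$. Gracar and Stauffer~\cite{GS18} proved that the
flooding time on the torus is $\Theta(n)$. They start from a Lipschitz surface of good cells, whose
existence is the multi-scale theorem of~\cite{GSlip}. They then interlace many surfaces into a net,
and reach the particles outside the net through the local mixing theorem of~\cite{GSmix}.
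Gracar~\cite{Gracar26} recently simplified the existence proof for the surface by counting bad cells
of one scale at a time, but the hierarchy of tessellations is still needed there. Dauvergne and
Sly~\cite{DS} found another approach on $\Z^d$, which allows informed and uninformed particles to have
different jump rates. For $d\ge2$ it relies on a multi-scale analysis of a competing growth process.

The purpose of this paper is to prove the theorem of~\cite{GS18} with no multi-scale analysis, no
local mixing and no net.

\subsection{Our results}

Give the nearest neighbor edges of $\T^d$ symmetric \emph{conductances} with
\begin{equation}\label{eq:elliptic}
  C_M^{-1}\le\mu_{x,y}\le C_M\qquad\text{for all }x\sim y,
\end{equation}
and write $\mu_x=\sum_{y\sim x}\mu_{x,y}$. A particle at $x$ jumps to the neighbor $y$ at rate
$q(x,y)=\mu_{x,y}/\mu_x$. At time $0$ the vertices hold independent Poisson numbers of particles with
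means $\lambda(x)=\lambda_0\mu_x$, where $\lambda_0>0$ is arbitrary, and the source is added at the
origin.\footnote{One may instead condition the origin to be occupied and let one of its particles be
the source. The resulting law has density at most $\lambda(0)/(1-e^{-\lambda(0)})$ with respect to
ours, so the theorem holds for it too.}

\begin{thrm}\label{thrm:main}
Let $d\ge2$. There are positive constants $c_1,c_2,c_3,n_0$, depending only on $d$, $C_M$ and
$\lambda_0$, such that for all $n\ge n_0$ and all conductances satisfying~\eqref{eq:elliptic}, the
flooding time lies in $[c_1n,c_2n]$ with probability at least $1-\exp\{-c_3n^{1/20}\}$.
\end{thrm}

Averaging over i.i.d.\ conductances gives \cite[Theorem~1]{GS18}.

To carry the information from the source to a given particle, we do not tessellate all of space-time.
We lay down a \emph{track}: a column of cubes of constant size that travels from one particle to the
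other at constant speed. Random walks are diffusive, so a walk that is in a cell of the track will
probably be left behind and never visit another cell. We let each cell use only those particles for
which it is \emph{the last cell they visit}. This costs a constant factor in the density. In return,
different cells use disjoint parts of a Poisson process of trajectories, and these are exactly
independent. A path counting argument then shows that the track delivers the information with
probability bounded away from zero. Finally, we launch $n^{1/20}$ tracks at different times. The same
rule makes them independent trials, so one of them succeeds.

Several ingredients come from earlier work. That a ballistic front keeps meeting new particles is the
starting point of~\cite{DS}, which is the closest to our way of obtaining independence. It also
underlies the renewal structures of~\cite{BR,HHSST}. Splitting a Poisson process of trajectories by
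first or last visits is familiar from random interlacements~\cite{Sznitman}. The local step, in which
an informed particle meets many others and one of them walks to the next cube, is that
of~\cite{GS18,GSmix}. Lemma~\ref{lem:path} is the planar case of Lipschitz percolation for independent
sites, due to Dirr, Dondl, Grimmett, Holroyd and Scheutzow~\cite{DDGHS}. The lower bound is a version
of the first moment argument of \cite[Theorem~1]{KS}. What we add is the choice of deterministic tracks,
on which the last-visit rule removes all dependence.

All of these steps are proved below. We quote only the Mecke equation and the Gaussian bounds for a
single random walk, both stated in Appendix~\ref{sec:standard}. The tracks are built in
Section~\ref{sec:tracks} and used in Section~\ref{sec:spread}.

\section{Track framework}\label{sec:tracks}

Let $\PP_x$ be the law of the right-continuous trajectory $X$ of one walk started at $x$, and let
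$p_t(x,y)=\PP_x[X(t)=y]$. We identify a particle with its trajectory. The particles other than the
source form a Poisson process $\Pi$ on the space of trajectories, with intensity
\[
  \nu=\sum_{x\in\T^d}\lambda(x)\,\PP_x .
\]
Since $\lambda$ is reversible for the walk, $\nu(X(t)=x)=\lambda(x)$ for all $x$ and $t$.

We write $\|x-y\|$ for the supremum distance, on the torus or in $\R^d$. The letters $c,C$ denote
positive constants that depend only on $d,C_M,\lambda_0$ and may change from line to line. A further
dependence is shown by a subscript. The Gaussian bounds give the following three estimates; see
Appendix~\ref{sec:standard}. For all $r>0$ and $A\ge1$,
\begin{align}
  p_t(x,y)&\le C/(1+t) &&\text{if }0\le t\le n^2,\label{eq:upper}\\
  \PP_x\Big[\sup_{s\le t}\|X(s)-x\|\ge r\Big]&\le Ce^{-cr/\sqrt t} &&\text{if }t\ge1,\label{eq:exit}\\
  p_t(x,y)&\ge c_A\,t^{-d/2} &&\text{if }\|x-y\|\le A\sqrt t\text{ and }t\ge(dA)^2.\label{eq:lower}
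\end{align}

\subsection{Tracks and last visits}

The construction has two integer constants. We first choose $K\ge4$ large and then $\ell$ large, both
depending only on $d,C_M,\lambda_0$. After that we always assume that $n$ is large enough. The
constants implicit in $O,o,\Omega,\Theta$ may depend on $K$ and $\ell$. Set
\[
  m=\Big\lfloor\frac{n}{K\ell}\Big\rfloor,\qquad \Delta=m\ell^2,\qquad
  H=\lceil n^{0.05}\rceil,\qquad s_i=i\,n^{0.9}\quad(1\le i\le H).
\]
Track $i$ will start at time $s_i$ and make $m$ steps of duration $\ell^2$. It ends at time
$s_i+\Delta\le\ell n$.

Call a trajectory \emph{slow} if it stays within distance $n^{0.6}$ of its starting point during
$[0,\ell n]$. Fix two deterministic slow trajectories $a$ and $b$. All estimates will be uniform in
$a$ and $b$. Choose representatives $x,y\in\Z^d$ of $a(0)$ and $b(0)$ with $y-x\in[2n,3n)^d$. The
tracks will thus wind around the torus, which keeps them fast even when $a$ and $b$ are close. Let
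$x^i$ and $y^i$ be the representatives of $a(s_i)$ and $b(s_i+\Delta)$ within distance $n^{0.6}$ of
$x$ and $y$, respectively. Then
\begin{equation}\label{eq:step}
  \xi^i:=\frac{y^i-x^i}{m}\in\big[\tfrac32K\ell,\,4K\ell\big]^d .
\end{equation}

\begin{mydef}
\emph{Track} $i$ consists of the \emph{cells} $v=(i,k,h)$ with \emph{column} $k\in\{0,\dots,m\}$ and
\emph{height} $h\in\{0,\dots,H-1\}$. The time and the center of $v$ are
\[
  t_v=s_i+k\ell^2,\qquad z_v=x^i+k\xi^i+3h\ell\,e_2\in\R^d ,
\]
where $e_2$ is the second unit vector. The cube $Q_v\subset\T^d$ is the projection of
$\{z\in\Z^d:\|z-z_v\|\le\ell\}$. The two \emph{terminal} cells $(i,0,0)$ and $(i,m,0)$ are exceptions.
For them, $Q_v$ consists only of the projection of $z_v$, which is $a(s_i)$ and $b(s_i+\Delta)$,
respectively.
\end{mydef}

A trajectory $X$ \emph{visits} $v$ if $X(t_v)\in Q_v$. A cell $v$, on any track, is \emph{later} than
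$u$ if $v\ne u$ and $t_v\ge t_u$. The next lemma takes the place of the multi-scale analysis.

\begin{lemma}\label{lem:escape}
There is a $K$ such that the following holds for every $\ell$ and all large $n$. For each cell $u$ and
each $z\in Q_u$, a walk that is at $z$ at time $t_u$ visits a later cell with probability at most
$1/4$.
\end{lemma}

\begin{proof}
Call a cell \emph{near} if its cube has a vertex within distance $n^{0.6}$ of $z$.
By~\eqref{eq:exit} with $t=\ell n$, the probability of visiting a later cell that is not near is
$o(1)$. We sort the later cells $v$ into three groups.

\smallskip\noindent
\emph{Cells on the track of $u$ with $t_v-t_u\le n^{0.8}$.}
The cubes of one column are disjoint, so the walk visits no other cell in the column of $u$. Suppose
that $v$ is $j\ge1$ columns ahead. By~\eqref{eq:step}, the first coordinate of $z_v-z_u$ is at least
$\frac32K\ell j$. It is also $O(n^{0.8})$, so it does not wrap around the torus. Hence, whatever the
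height of $v$, the cube $Q_v$ is at distance at least $\frac32K\ell j-2\ell\ge K\ell j$ from $z$. The
walk has time $j\ell^2$ to cover this distance. By~\eqref{eq:exit}, it visits a cell of this group
with probability at most
\[
  \sum_{j\ge1}Ce^{-cK\sqrt j}.
\]
We fix $K$ so that this sum is at most $1/8$.

\smallskip\noindent
\emph{Cells on other tracks with $t_v-t_u\le n^{0.8}$.}
Let $\sigma=(y_1-x_1)/\Delta=\Theta(1)$. For any cell $v$ on track $i$, the first coordinate of $z_v$
is $x_1+\sigma(t_v-s_i)+O(n^{0.6})$. So if $u$ is on track $i'\ne i$, the first coordinate of
$z_v-z_u$ is $\sigma(s_{i'}-s_i)+O(n^{0.8})$. In absolute value this is $\Omega(n^{0.9})$ and
$O(n^{0.95})$. Therefore no cell of this group is near.

\smallskip\noindent
\emph{Cells with $t_v-t_u>n^{0.8}$.}
Fix a track and a height. The first coordinate of $z_v$ grows by at least $1$ from each column to the
next, and by at most $4n$ in total, so only $O(n^{0.6})$ columns give a near cell. Altogether there
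are $O(H^2n^{0.6})=O(n^{0.7})$ near cells. By~\eqref{eq:upper}, each cell of this group is visited
with probability $O(n^{-0.8})$. The near cells of this group thus contribute $O(n^{-0.1})$.

\smallskip
The total is at most $1/8+o(1)$.
\end{proof}

\begin{mydef}
For a cell $u$, let $W_u$ be the set of trajectories $X$ that visit $u$, visit no later cell, and
satisfy $\|X(t)-X(t_u)\|\le\ell$ for all $t\in[t_u,t_u+\ell]$.
\end{mydef}

Of two distinct cells, at least one is later than the other. Hence \emph{the sets $W_u$ are pairwise
disjoint}. By~\eqref{eq:exit}, the last condition in the definition fails with probability at most
$Ce^{-c\sqrt\ell}$, which is less than $1/4$ for large $\ell$. Membership in $W_u$ depends only on the
trajectory from time $t_u$ onwards. So Lemma~\ref{lem:escape} and the Markov property give, for a walk
with any starting point,
\begin{equation}\label{eq:half}
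  \PP\big[X\in W_u\,\big|\,(X(t))_{t\le t_u}\big]\ge\tfrac12
  \qquad\text{on the event that $X$ visits $u$.}
\end{equation}

\subsection{Lipschitz paths}

We will need one fact about independent site percolation. The proof follows~\cite{DDGHS}.

\begin{lemma}\label{lem:path}
Let each site of $\{1,\dots,m-1\}\times\{0,\dots,H-1\}$ be independently closed with probability
$1/30$, and open otherwise. With probability at least $1/2$ there is a function
$F:\{1,\dots,m-1\}\to\{0,\dots,H-1\}$ such that $F(1)=F(m-1)=0$, consecutive values of $F$ differ by
at most $1$, and all sites $(k,F(k))$ are open.
\end{lemma}

\begin{proof}
We allow two kinds of moves inside $\{1,\dots,m-1\}\times\{0,\dots,H\}$. An \emph{up} move goes from a
closed site $(k,h)$ to $(k,h+1)$. A \emph{down} move goes from any site $(k,h)$ to $(k\pm1,h-1)$. Let
$F(k)\ge0$ be the largest $h$ such that $(k,h)$ can be reached from a site of height $0$. The down
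moves show that $F(k\pm1)\ge F(k)-1$. The up moves show that $(k,F(k))$ is open if $F(k)<H$.

If $(k,h)$ can be reached, then it can be reached by a self-avoiding path. If this path has $j$ down
moves, then it has $h+j$ up moves, and these start from distinct closed sites. Tracing the path
backwards from $(k,h)$, there are at most $3^{h+2j}$ choices for it. Hence $(k,h)$ can be reached with
probability at most
\[
  \sum_{j\ge0}3^{h+2j}\,30^{-(h+j)}=\tfrac{10}{7}\,10^{-h},
\]
and so $\PP[F(k)\ge h]\le2\cdot10^{-h}$. The probability that $F(1)>0$, or $F(m-1)>0$, or
$\max F=H$, is therefore at most $2/5+2m\,10^{-H}\le1/2$.
\end{proof}

\section{Spread of information along the tracks}\label{sec:spread}

We first estimate how many particles can take the information from one cell to the next. Call
$u=(i,k-1,h')$ a \emph{parent} of $v=(i,k,h)$ if $|h-h'|\le1$. For such $u$ and $v$ and a trajectory
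$\gamma\in W_u$, define
\[
  W_v(\gamma)=\big\{X\in W_v:\ X(t)=\gamma(t)\text{ for some }t\in[t_u,t_u+\ell]\big\}.
\]

\begin{lemma}\label{lem:handover}
Let $\ell$ be large enough. If $u$ is a parent of $v$ and $\gamma\in W_u$, then
\[
  \nu\big(W_v(\gamma)\big)\ge c_K\,\frac{\ell}{\log\ell}\cdot\frac{|Q_v|}{\ell^d}.
\]
\end{lemma}

\begin{proof}
Let $I=[t_u,t_u+\ell]$. Let $L$ be the Lebesgue measure of $\{t\in I:X(t)=\gamma(t)\}$, and let $\tau$
be the first time in this set, with $\tau=\infty$ if it is empty. We compute $\int L\,d\nu$ by
stationarity, and bound it using the strong Markov property at $\tau$ and~\eqref{eq:upper}:
\[
  c\ell\le\int_I\lambda(\gamma(t))\,dt=\int L\,d\nu
  \le\nu(\tau<\infty)\int_0^\ell\frac{C}{1+s}\,ds .
\]
Thus $\nu(\tau<\infty)\ge c\ell/\log\ell$.

Suppose that $\tau<\infty$. Since $\gamma\in W_u$, the vertex $X(\tau)=\gamma(\tau)$ is within
distance $2\ell$ of the center of $u$. By~\eqref{eq:step}, it is within distance
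$(4K+6)\ell\le6K\ell$ of every vertex of $Q_v$. Moreover, $t_v-\tau\in[\ell^2/2,\ell^2]$. By the
strong Markov property and~\eqref{eq:lower} with $A=9K$, the walk goes on to visit $v$ with
conditional probability at least $c_K|Q_v|\ell^{-d}$. By~\eqref{eq:half}, requiring also that
$X\in W_v$ costs at most a factor $2$.
\end{proof}

We say that a set of particles \emph{connects} $a$ to $b$ if it contains particles
$\gamma_1,\dots,\gamma_r$ for which there are times $0\le\tau_0\le\dots\le\tau_r\le\ell n$ with
$\gamma_j(\tau_j)=\gamma_{j+1}(\tau_j)$ for $0\le j\le r$, where $\gamma_0=a$ and $\gamma_{r+1}=b$. If
$a$ is the source and $b$ is another particle, this implies that $b$ is informed by time $\ell n$.

\begin{thrm}\label{thrm:connect}
There are constants $\ell$ and $\kappa>0$ such that, for all large $n$ and all slow trajectories $a$
and $b$, the process $\Pi$ connects $a$ to $b$ with probability at least $1-e^{-\kappa H}$.
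\end{thrm}

\begin{proof}
Fix $\ell$ so large that \eqref{eq:half} and Lemma~\ref{lem:handover} hold and
$\exp\{-c_K\ell/\log\ell\}\le1/30$. We examine the cells of all tracks one by one, in a fixed order of
non-decreasing time, and give some of them a particle called their \emph{carrier}. A cell $v$ is
\emph{active} in the following two cases.
\begin{itemize}
\item It is of the form $(i,0,0)$. Its \emph{candidates} are then the particles of $\Pi$ in $W_v$.
\item One of its parents has a carrier. Its \emph{candidates} are then the particles of $\Pi$ in
  $W_v(\gamma)$, where $\gamma$ is the carrier of the lowest such parent.
\end{itemize}
If an active cell has candidates, we choose one of them as its carrier, by a fixed measurable rule. A
cell is \emph{bad} if it is active and has no candidate. All other cells are \emph{good}.

Everything decided before we come to $v$ is determined by the restrictions of $\Pi$ to the sets $W_u$
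of the cells already examined. These sets are disjoint from $W_v$. Hence, given the past, the number
of candidates of an active cell $v$ is a Poisson random variable. Its mean is
$\nu(W_v)\ge\lambda(a(s_i))/2$ in the first case, by~\eqref{eq:half}, and $\nu(W_v(\gamma))$ in the
second. Non-terminal cells have $|Q_v|\ge\ell^d$. So, by Lemma~\ref{lem:handover}, the conditional
probability $g_v$ that $v$ is good always satisfies
\[
  g_v\ge\pi_v:=\begin{cases}29/30&\text{if $v$ is not terminal,}\\
                            \rho&\text{if $v$ is terminal,}\end{cases}
\]
for a constant $\rho>0$ that does not depend on $n$. Using extra randomness, declare a good cell
\emph{open} with probability $\pi_v/g_v$, and declare all remaining cells closed. Then each cell $v$
is open with probability $\pi_v$ regardless of the past. Thus the cells are open independently, and
every open cell is good.

Say that track $i$ \emph{succeeds} if its two terminal cells are open and its columns $1,\dots,m-1$
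admit a function $F$ as in Lemma~\ref{lem:path}. The $H$ tracks succeed independently, each with
probability at least $\rho^2/2$. So some track $i$ succeeds with probability at least
$1-e^{-\rho^2H/2}$.

On that track, set $F(0)=F(m)=0$. By induction on $k$, each cell $(i,k,F(k))$ is both active and good,
and therefore has a carrier. In particular $(i,m,0)$ has a carrier, and this particle meets $b$ at
time $s_i+\Delta$. By construction, every carrier in a column $k\ge1$ meets a carrier in column $k-1$
during $[s_i+(k-1)\ell^2,\,s_i+k\ell^2]$. The only carrier in column $0$ is that of $(i,0,0)$, and it
meets $a$ at time $s_i$. Following these meetings backwards from column $m$ shows that $\Pi$ connects
$a$ to $b$.
\end{proof}

For the lower bound on the flooding time we show that the information has bounded speed. Let
$\Lambda=2dC_M\lambda_0$, so that $\lambda(x)\le\Lambda$ for all $x$.

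\begin{lemma}\label{lem:speed}
For every $t>0$ and every integer $r\ge1$, the probability that at time $t$ some informed particle is
at distance at least $r$ from the origin is at most $(1+\Lambda)^rt^r/r!$.
\end{lemma}

\begin{proof}
Such a particle received the information from the source through a chain of distinct particles. Follow
each particle of the chain from the time it is informed until it informs the next one, and follow the
last one until time $t$. This gives a nearest neighbor path from the origin with at least $r$ jumps.
Let its first $r$ jumps be $0=x_0\to x_1\to\dots\to x_r$, made at times $0<t_1<\dots<t_r\le t$. They
split into blocks, each of which consists of consecutive jumps of one particle. The first block, which
may be empty, consists of the first jumps of the source. The other blocks are non-empty and belong to
distinct particles of $\Pi$. Let $J\subseteq\{1,\dots,r\}$ be the set of indices at which these other
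blocks begin.

We bound the expected number of sequences of jumps that have this form, for a given $J$. The jump
times of a walk form a Poisson process of rate $1$. So, by stationarity, a block consisting of the
jumps $j,\dots,j'$ has intensity
\[
  \lambda(x_{j-1})\,e^{-(t_{j'}-t_j)}\prod_{k=j}^{j'}q(x_{k-1},x_k)\,dt_k
  \ \le\ \Lambda\prod_{k=j}^{j'}q(x_{k-1},x_k)\,dt_k
\]
under $\nu$. The block of the source satisfies the same bound without the factor $\Lambda$. By the
Mecke equation~\eqref{eq:mecke} and the independence of the source, the intensities of the blocks
multiply. Summing over $x_1,\dots,x_r$, using $\sum_yq(x,y)=1$, and integrating over the times gives
at most $\Lambda^{|J|}t^r/r!$. It remains to sum over $J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thrm:main}}

\begin{proof}
We begin with the upper bound. The total mass of $\nu$ is at most $\Lambda n^d$. By~\eqref{eq:exit},
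the probability that some particle, possibly the source, is not slow is at most
\[
  (1+\Lambda n^d)\,C\exp\{-cn^{0.1}/\sqrt\ell\}.
\]
Condition on the trajectory $a$ of the source, which is independent of $\Pi$, and suppose that it is
slow. By the Mecke equation and Theorem~\ref{thrm:connect}, the expected number of slow particles
$b\in\Pi$ such that $\Pi\setminus\{b\}$ does not connect $a$ to $b$ is
\[
  \int_{\{b\text{ slow}\}}\PP[\Pi\text{ does not connect $a$ to $b$}]\,\nu(db)
  \le\Lambda n^d\exp\{-\kappa n^{0.05}\}.
\]
The probability that the flooding time exceeds $\ell n$ is at most the sum of these two bounds.

For the lower bound, let $r=\lfloor n/4\rfloor$ and $t=r/(e^2(1+\Lambda))$. By Lemma~\ref{lem:speed}
and $r!\ge(r/e)^r$, with probability at least $1-e^{-r}$ no particle at distance $r$ or more from the
origin is informed at time $t$. At least half of the vertices are at such a distance, so by
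stationarity one of them is occupied at time $t$ with probability at least $1-e^{-cn^d}$. When both
events occur, the flooding time exceeds $t$.

The four error probabilities add up to at most $\exp\{-c_3n^{1/20}\}$ for large $n$.
\end{proof}

\section{Conclusion}

The flooding time theorem of Gracar and Stauffer follows from independent site percolation on thin
tracks that outrun the particles. The assumption $d\ge2$ enters twice: it provides the direction $e_2$
in which the information steps around bad cells, and it gives the decay in~\eqref{eq:upper}. The
argument does not produce the Lipschitz surface of~\cite{GSlip,Gracar26}. That surface also controls
the system near a fixed place over long times, where the same particles keep returning. Flooding turns
out not to require such control.

\appendix
\section{Standard results on Poisson processes and random walks}\label{sec:standard}

\paragraph{Mecke equation.}
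For every $r\ge1$ and every measurable $f\ge0$,
\begin{equation}\label{eq:mecke}
  \EE\sum f\big(\gamma_1,\dots,\gamma_r,\Pi\setminus\{\gamma_1,\dots,\gamma_r\}\big)
  =\int\EE f(\gamma_1,\dots,\gamma_r,\Pi)\,\nu(d\gamma_1)\cdots\nu(d\gamma_r),
\end{equation}
where the sum runs over the $r$-tuples of distinct particles of $\Pi$; see \cite[Chapter~4]{LP}.

\paragraph{Gaussian bounds.}
Consider conductances on $\Z^d$ satisfying~\eqref{eq:elliptic}, and let $\tilde p_t$ be the transition
probabilities of the walk with jump rates $\mu_{x,y}/\mu_x$. There are constants depending only on $d$
and $C_M$ such that, for $t\ge1$ and $D=\|x-y\|_1$,
\begin{align*}
  c\,t^{-d/2}e^{-CD^2/t}\le\tilde p_t(x,y)&\le C\,t^{-d/2}e^{-cD^2/t}&&\text{if }D\le t,\\
  \tilde p_t(x,y)&\le Ce^{-cD}&&\text{if }D\ge t.
\end{align*}
The first line is due to Delmotte~\cite{Delmotte} and the second to Davies~\cite{Davies}. For unit
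conductances they are written in this form in \cite[Theorem~A and Lemma~1.1]{Barlow}.

\begin{proof}[Proof of \eqref{eq:upper}--\eqref{eq:lower}]
Extend the conductances periodically to $\Z^d$, so that the walk on the torus is the projection of the
walk on $\Z^d$. The lower bound, applied to nearest representatives of $x$ and $y$,
gives~\eqref{eq:lower}. The two upper bounds imply that
\[
  \tilde p_t(x,y)\le C\,t^{-d/2}e^{-cD/\sqrt t}\qquad\text{for all $x,y\in\Z^d$ and $t\ge1$.}
\]
For $1\le t\le n^2$, summing over the representatives of $y$ gives $p_t(x,y)\le Ct^{-d/2}$. Since
$d\ge2$, this proves~\eqref{eq:upper}. Summing instead over all $y$ with $D\ge r$ gives
$\PP_x[\|X(t)-x\|\ge r]\le Ce^{-cr/\sqrt t}$ for $t\ge1$. Finally, suppose that the walk first reaches
distance at least $r$ from $x$ at a time $\tau\le t$. Then $X(2t)$ is at distance at least $r/2$ from
$x$ or from $X(\tau)$. Since $2t-\tau\in[t,2t]$, the last bound and the strong Markov property
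give~\eqref{eq:exit}.
\end{proof}

\end{document}
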